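\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Storing quantum information in a solid without inversion:\\ the exact efficiency limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest efficiency with which a weak pulse can be stored in and retrieved from an inhomogeneously broadened solid is determined, for single-pass memories whose ions stay close to the ground state. No choice of control fields, hole-burning pattern, pulse shape or retrieval direction gives more than $(1-e^{-d/2})^2$, where $d$ is the peak optical depth. The bound is sharp: in the absence of decoherence it is approached by an explicit family of pulses in a rectangular spectral hole. The effects of decoherence and finite control power are bounded, and the result is compared with existing schemes.
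\end{abstract}

\maketitle

\section{Introduction}

A control field can convert a light pulse into a collective spin excitation and later convert it back. Under electromagnetically induced transparency (EIT) this is described by the dark state polariton of Fleischhauer and Lukin \cite{FL}. Rare-earth doped crystals are attractive media for the process because their ions are stationary and have long coherence times. Their optical lines, however, are strongly inhomogeneously broadened.

Johnsson and M{\o}lmer \cite{JM} extended the polariton theory to such solids. For Lorentzian spin and optical lines of widths $W_{12}$ and $W_{13}$, they concluded that storage is feasible when
\begin{equation}
g^2N\gg W_{12}W_{13},\qquad \Omega^2\gtrsim 3W_{12}W_{13},
\label{eqJM}
\end{equation}
together with adiabaticity conditions. Here $g\sqrt N$ is the collective coupling and $\Omega$ is the control Rabi frequency. These conditions concern one protocol, and they do not say how efficient a given crystal can be made.

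Later work has expressed the efficiency in terms of the peak optical depth $d$, defined by an intensity transmission $e^{-d}$. Gorshkov \textit{et al.} found numerically that the smallest error scales as $1/d$ for a homogeneous line \cite{G2} and as $1/d^2$ for a Gaussian inhomogeneous line \cite{G3} (see also Ref.~\cite{Vivoli}). They expected the $1/d^2$ law to hold for a square line as well.

The line can also be reshaped by optical pumping. This is the basis of controlled reversible broadening \cite{Kraus,Hedges}, of the atomic frequency comb \cite{AFC}, for which square teeth are optimal \cite{Bonarota,Zang}, and of light storage in a spectral hole \cite{Lauro,Kutluer}. Shinbrough \textit{et al.} \cite{Shinbrough} asked which line shape is best, and found numerically that a rectangle is optimal at the operating point they examined. To our knowledge the optimum over all of these possibilities has not been determined.

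In this paper we show that it is
\begin{equation}
\eta_{\max}=\left(1-e^{-d/2}\right)^2 .
\label{eqMain}
\end{equation}
We first prove that none of the above schemes, and no combination of them, can exceed this value in a single pass. We then construct pulses that approach it, so that the smallest error is exponentially small in $d$. Finally we bound the effect of imperfections, finding that the required control strength does not grow with $W_{13}$, and consider what can be expected of a real crystal.

\section{Basic model}

We start from the lambda system of Ref.~\cite{JM}. A weak field $E$ drives the transition from the ground state $|1\rangle$ to the excited state $|3\rangle$, and the control couples $|3\rangle$ to the storage state $|2\rangle$. Position $z$ is measured in units of the length $L$ of the medium, and the vacuum transit time is neglected. To first order in $E$, the scaled coherences $P=\sigma_{13}/g$ and $S=\sigma_{12}/g$ of an ion obey
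\begin{align}
\dot P&=-(\gamma_{13}+i\Delta)P+i\Omega S+iE,\label{eqP}\\
\dot S&=-(\gamma_{12}+i\delta)S+i\Omega^*P.\label{eqS}
\end{align}
Here $\Delta$ and $\delta$ are its static optical and spin shifts, and the $\gamma_{ij}$ are homogeneous decay rates. The accompanying noise is vacuum noise, so the operators may be replaced by complex amplitudes \cite{G2,G3}.

For the upper bound we allow a larger class of memories. Let $\psi$ be the vector of coherences between $|1\rangle$ and any finite number of other levels. Let $\ev$ be the basis vector belonging to $|3\rangle$, and let $\Pi$ be the diagonal projector onto the optically excited levels. We take
\begin{align}
\dot\psi&=\left[-i\Delta\Pi+M(z,t,\lambda)\right]\psi+iE\,\ev,\label{eqIon}\\
\pm\partial_zE&=i\langle\alpha\,\ev^T\psi\rangle,\label{eqField}
\end{align}
where the sign gives the direction of propagation and
\begin{equation}
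\langle X\rangle=\int p(\dd\lambda)\int\frac{\dd\Delta}{2\pi}\,X .
\end{equation}
The label $\lambda$, with probability distribution $p$, collects the properties of an ion other than $\Delta$, such as its spin shift or Stark coefficient. The matrix $M$ contains control fields, applied level shifts and decay. We require only that it be independent of $\Delta$, that $M+M^\dagger\le0$, and that for each $z$ and $\lambda$ it be bounded on bounded time intervals.

The function $\alpha(z,\Delta,\lambda)$ is the density of ions in $|1\rangle$, expressed as an optical depth. As in Ref.~\cite{JM}, $\Delta$ and $\lambda$ are independent in the unprepared crystal, whose line $\alpha_0(\Delta)$ is integrable. Hole burning can remove ions in any pattern, so the only constraint is
\begin{equation}
0\le\alpha(z,\Delta,\lambda)\le\alpha_0(\Delta)\le d .
\label{eqConstraint}
\end{equation}
In the constructions we use the Lorentzian line of Ref.~\cite{JM},
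\begin{equation}
\alpha_0(\Delta)=\frac{d\,W_{13}^2}{\Delta^2+W_{13}^2},\qquad
d=\frac{2g^2NL}{cW_{13}} .
\label{eqLorentz}
\end{equation}

A normalized pulse $f(t)$, vanishing for $t>0$, enters the unexcited medium at $z=0$. In forward retrieval the output $E_{\rm out}$ leaves at $z=1$. In backward retrieval the sign in (\ref{eqField}) is reversed for $t>0$ and the output leaves at $z=0$; any phase mismatch can be included in $M$. For a storage time $T\ge0$ the efficiency is
\begin{equation}
\eta=\int_T^\infty|E_{\rm out}|^2\dd t=\max_h|\Amp|^2,\quad
\Amp=\int h^*E_{\rm out}\,\dd t,
\end{equation}
where $h$ runs over normalized modes vanishing for $t<T$.

Equations (\ref{eqIon}) and (\ref{eqField}) imply the conservation law
\begin{equation}
\partial_t\langle\alpha|\psi|^2\rangle\pm\partial_z|E|^2
=2\re\langle\alpha\,\psi^\dagger M\psi\rangle\le0 .
\label{eqEnergy}
\end{equation}
The evolution is therefore a contraction, and $\Amp$ is continuous in $f$ and $h$ in the mean-square sense. In proving the upper bound we may thus assume that both have finite duration.

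\section{Solutions}

Following the time-reversal method of Ref.~\cite{G2}, we describe retrieval as a second storage problem. Let $(F,\phi)$ solve (\ref{eqIon}) and (\ref{eqField}) for $t<0$, with $M(t)$ replaced by $M^T(-t)$, when $h^*(-t)$ is sent into the face from which the output leaves. Direct differentiation gives, for $t>0$,
\begin{equation}
\partial_t\langle\alpha\,\phi^T(-t)\psi(t)\rangle
\pm\partial_z\left[F(-t)E(t)\right]=0 .
\end{equation}
Integrating over $z$ and over $t>0$, we obtain
\begin{equation}
\Amp=\int_0^1q(z)\,\dd z,\qquad
q=\langle\alpha\,\phi^T\psi\rangle_{t=0}.
\label{eqOverlap}
\end{equation}

We next derive two sum rules. Fix $z$ and $\lambda$, and use (\ref{eqIon}), driven by the actual local field, to define $\psi$ for every real $\Delta$, including values at which no ions are present. We regard $\psi(t)$ as an element of $L^2(\dd\Delta/2\pi)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. With $U(t)=e^{-i\Delta\Pi t}$ it satisfies
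\begin{align}
\psi(t)&=U(t)\left[a(t)+b(t)\right],\label{eqVolterra}\\
a(t)&=i\ev\int_{-\infty}^te^{i\Delta t'}E(t')\,\dd t',\\
b(t)&=\int_{-\infty}^tU(-t')M(t')\psi(t')\,\dd t' .
\end{align}
Let $H_+$ be the closed subspace of functions $\int_0^\infty e^{-i\Delta\tau}k(\tau)\dd\tau$ with $k$ square integrable. It contains $U(t)a(t)$, and it is mapped into itself by $M$ and by $U(t)$ for $t\ge0$. The convergent iteration of (\ref{eqVolterra}) therefore shows that $\psi(t)\in H_+$. Physically, $\tau$ is the time spent in the excited state, and no control can make it negative.

The same holds for $\phi$. By Parseval's theorem $\int\phi^T\psi\,\dd\Delta$ pairs the component $\tau$ of one function with the component $-\tau$ of the other, so
\begin{equation}
\langle\phi^T\psi\rangle=0 .
\label{eqRule1}
\end{equation}

For the second rule, note that for $t<0$ the function $U(t)[a(0)-a(t)]$ contains only negative $\tau$. It is thus orthogonal to $U(t)\dot b=M\psi\in H_+$, which means that $(a(0),\dot b(t))=(a(t),\dot b(t))$. Hence
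\begin{align}
\|\psi(0)\|^2&=\|a(0)\|^2+2\re\int_{-\infty}^0(a+b,\dot b)\,\dd t\nonumber\\
&=n(z)+2\re\int_{-\infty}^0(\psi,M\psi)\,\dd t,
\end{align}
where $n(z)=\int_{-\infty}^0|E(z,t)|^2\dd t$. Writing $\ell=-2\re\int_{-\infty}^0\psi^\dagger M\psi\,\dd t\ge0$ and averaging over $\lambda$, we have at $t=0$
\begin{equation}
\langle|\psi|^2+\ell\rangle=n .
\label{eqRule2}
\end{equation}

On the other hand, integration of (\ref{eqEnergy}) gives $\langle\alpha(|\psi|^2+\ell)\rangle=-n'$, where the prime denotes $\partial_z$. Since $0\le\alpha\le d$, it follows that
\begin{equation}
\langle\alpha|\psi|^2\rangle\le-n',\qquad
\langle(d-\alpha)|\psi|^2\rangle\le d\,n+n' .
\label{eqLocal}
\end{equation}
The same inequalities hold for $\phi$ and $m(z)=\int_{-\infty}^0|F|^2\dd t$, with the derivative taken along the direction in which $F$ travels.

\subsection{Upper bound}

Because of (\ref{eqRule1}), the local overlap can be written in two ways:
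\begin{equation}
q=\langle\alpha\,\phi^T\psi\rangle=-\langle(d-\alpha)\,\phi^T\psi\rangle .
\label{eqTwoWays}
\end{equation}
The retrieved field can thus be attributed either to the ions that are present or, with the opposite sign, to those that are missing from a flat line of height $d$. We apply the Cauchy--Schwarz inequality to each form, and write $\mu=e^{-d/2}$.

In forward retrieval $n(0)=m(1)=1$, and
\begin{equation}
|q|^2\le-n'm',\qquad |q|^2\le(d\,n+n')(d\,m-m') .
\end{equation}
The second inequality is equivalent to
\begin{equation}
|q|^2\le\mu^2\left(e^{dz}n\right)'\left(-e^{d(1-z)}m\right)' .
\end{equation}
We integrate over $z$, use the Cauchy--Schwarz inequality again, and set $x=[n(1)+m(0)]/2$. This gives
\begin{align}
|\Amp|&\le\sqrt{[1-n(1)][1-m(0)]}\le1-x,\\
\mu|\Amp|&\le\sqrt{[n(1)-\mu^2][m(0)-\mu^2]}\le x-\mu^2 .
\end{align}
The sum is $(1+\mu)|\Amp|\le1-\mu^2$, so that $|\Amp|\le1-\mu$.

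In backward retrieval $n(0)=m(0)=1$. With $x(z)=(n+m)/2$, Eqs.~(\ref{eqLocal}) and (\ref{eqTwoWays}) give
\begin{equation}
|q|\le-x',\qquad|q|\le d\,x+x' .
\end{equation}
The first inequality shows that $J(z)=\int_0^z|q|\,\dd z'\le1-x$, and the sum of the two shows that $2|q|\le d\,x$. Hence $J'\le(d/2)(1-J)$ with $J(0)=0$, and $|\Amp|\le J(1)\le1-\mu$.

For both directions we have therefore proved that
\begin{equation}
\eta\le\left(1-e^{-d/2}\right)^2
\label{eqBound}
\end{equation}
for every pulse, every admissible $M$, and every $\alpha$ satisfying (\ref{eqConstraint}). No adiabatic approximation has been made.

\subsection{Ideal spectral hole}
\label{secIdeal}

To show that (\ref{eqBound}) is sharp we return to (\ref{eqP}) and (\ref{eqS}), with a spatially uniform control and a density $\alpha(\Delta)$ independent of $z$ and $\delta$. The spin shifts have a Lorentzian distribution of half width $W_{12}$. In the Dyson series for the response of an ion, $\delta$ appears only in factors $e^{-i\delta\tau}$ with $\tau\ge0$, whose average is $e^{-W_{12}\tau}$. The spin broadening is thus accounted for exactly by setting $\delta=0$ and replacing $\gamma_{12}$ with $\gamma_s=\gamma_{12}+W_{12}$.

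Eliminating the field leaves
\begin{equation}
\dot P=\mathsf AP+i\Omega S+if,\qquad
\dot S=-\gamma_sS+i\Omega^*P,
\label{eqOperator}
\end{equation}
and $E_{\rm out}=f+\mathsf CP$, where
\begin{align}
\mathsf AP&=-(\gamma_{13}+i\Delta)P-\int_0^z\langle\alpha P\rangle\,\dd z',\\
\mathsf CP&=i\int_0^1\langle\alpha P\rangle\,\dd z .
\end{align}
Let $E_0$ be the output when the control is absent. With $\tilde f(\omega)=\int fe^{i\omega t}\dd t$ we have $\tilde E_0=e^{-\chi}\tilde f$, where
\begin{equation}
\chi(\omega)=\int\frac{\dd\Delta}{2\pi}\,
\frac{\alpha(\Delta)}{\gamma_{13}+i(\Delta-\omega)} .
\end{equation}
This function is analytic in the upper half plane, where $D=2\re\chi$ lies between $0$ and $d$. On the real axis, $D$ is the observed optical depth.

Now let the control act only during $0<t<T$. Expanding (\ref{eqOperator}) in powers of $\Omega$, with $S(0)=0$, gives
\begin{equation}
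P(T)=\int\nu(\dd\tau)\,e^{\mathsf A\tau}P(0),
\end{equation}
where $\nu$ is a finite complex measure on $[0,T]$ that does not depend on $\mathsf A$. Its transform $u(\omega)=\int\nu(\dd\tau)e^{-i\omega\tau}$ is found by replacing $\mathsf A$ with the number $-i\omega$. Thus $u$ is the amplitude for a single ion of detuning $\omega$, without optical decay, to start and end in $|3\rangle$, and $|u|\le1$.

For $t>0$ it follows that $E_{\rm out}(T+t)=\int\nu(\dd\tau)E_0(t+\tau)$. Choosing $h(T+t)=f^*(-t)$, we obtain
\begin{equation}
\Amp=\int\frac{\dd\omega}{2\pi}\,e^{-\chi}\,u\,\tilde f^{\,2} .
\label{eqExact}
\end{equation}

We burn a rectangular hole, so that $\alpha=0$ for $|\Delta|<B$ and $\alpha=\alpha_0$ elsewhere, and stop the light with $\pi$ pulses as proposed by Lauro \textit{et al.} \cite{Lauro}. It remains to choose the input. Equation (\ref{eqExact}) is a Hankel form, and for such forms a logarithmic variable is the standard way to treat a discontinuity \cite{Peller}. In the lower half plane we define
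\begin{equation}
\zeta=\ln\frac{B+\omega}{B-\omega},\qquad
w=\frac{e^{-\zeta^2/2s^2}}{s\sqrt{2\pi}}\,\frac{\dd\zeta}{\dd\omega},
\label{eqW}
\end{equation}
with $-\pi<\mathrm{Im}\,\zeta<0$ and a free parameter $s>0$. The function $w$ is analytic and has no zeros there. It is bounded, because the Gaussian suppresses the poles at $\pm B$, and it decays as $|\omega|^{-2}$. By the Paley--Wiener theorem the pulse
\begin{equation}
\tilde f(\omega)\propto e^{-[\chi(\omega^*)]^*/2}\sqrt{w(\omega)}
\label{eqPulse}
\end{equation}
therefore vanishes for $t>0$, as required. After normalization, (\ref{eqExact}) becomes
\begin{equation}
\Amp=\frac{\int e^{-D}\,u\,w\,\dd\omega}{\int e^{-D/2}\,|w|\,\dd\omega}.
\label{eqRatio}
\end{equation}

Inside the hole $\zeta=v$ is real, with $\omega=B\tanh(v/2)$, and $w\,\dd\omega$ is a normal distribution of $v$ with variance $s^2$. Outside the hole $\zeta=v-i\pi$, with $\omega=B\coth(v/2)$, and $|w\,\dd\omega|$ is the same distribution multiplied by $K=e^{\pi^2/2s^2}$. Closing the contour in the lower half plane gives $\int w\,\dd\omega=0$. Consequently
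\begin{equation}
\int_{\rm in}\!w\,\dd\omega=1,\quad
\int_{\rm out}\!\!w\,\dd\omega=-1,\quad
\int_{\rm out}\!\!|w|\,\dd\omega=K .
\label{eqIntegrals}
\end{equation}

Suppose that $\gamma_{13}=\gamma_s=0$ and that the control gives $u(0)=1$. As $B\to0$ at fixed $\omega/B$ we have $u\to1$, while $D=0$ inside the hole and $D\to d$ outside it. By dominated convergence,
\begin{equation}
\Amp\to\frac{1-e^{-d}}{1+e^{\pi^2/2s^2}\,e^{-d/2}} .
\label{eqIdeal}
\end{equation}
As $s\to\infty$ this tends to $1-e^{-d/2}$. Together with (\ref{eqBound}), this proves that (\ref{eqMain}) is the supremum of the efficiency for every $d$ and every storage time. Forward retrieval is sufficient to approach it.

The same limit can be approached for any finite number of modes at once. Replace $\zeta$ by $\zeta-v_j$ in the Gaussian of (\ref{eqW}), with $v_j$ real. Equation (\ref{eqIdeal}) is unchanged for each of the resulting pulses $f_j$. Their mutual overlaps, and the amplitudes for retrieving one in the output mode of another, are bounded by $\int|\tilde f_j\tilde f_k|\dd\omega/2\pi$. As $B\to0$ this tends to $\exp[-(v_j-v_k)^2/8s^2]$, which is arbitrarily small for well separated $v_j$.

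\subsection{Corrections for decoherence and finite power}

We now keep all parameters finite. The control consists of two square $\pi$ pulses, with amplitudes $\Omega>0$ and $-\Omega$ and durations $\pi/2\Omega$, separated by a hold time $T_h$. We write $u_0=e^{-\gamma_sT_h}$.

First ignore spin decay during the two pulses. The first one takes $(P,S)=(1,0)$ to a unit vector $(c_1,ic_2)$, and
\begin{equation}
u=c_1^2e^{-i\omega T_h}+c_2^2u_0 .
\end{equation}
At $\omega=0$ one has $P=\cos\Omega t$ during this pulse. Duhamel's formula therefore bounds the distance from $(c_1,c_2)$ to $(0,1)$ by $|\omega|\int\cos\Omega t\,\dd t=|\omega|/\Omega\equiv y$. It follows that $|c_1|\le y$ and $\re c_2\ge1-y^2/2$, and hence that $\re c_2^2\ge1-2y^2+|c_1|^2$. Restoring the spin decay during the pulses changes $u$ by at most $\pi\gamma_s/\Omega$, so
\begin{align}
\re u&\ge u_0-2y^2-\pi\gamma_s/\Omega,\label{eqReU}\\
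|u-u_0|&\le2y+\pi\gamma_s/\Omega .\label{eqAbsU}
\end{align}

Inside the hole, absorption comes only from the homogeneous wings of the remaining ions:
\begin{equation}
D\le\frac{d\,\gamma_{13}}{\pi}\int_{|\Delta|>B}\frac{\dd\Delta}{(\Delta-\omega)^2}
=\frac{d\,\gamma_{13}}{\pi B}(\cosh v+1).
\end{equation}
The Gaussian average of $\cosh v$ is $e^{s^2/2}$, and $e^{-D}\re u\ge\re u-D$. The hole thus contributes at least $u_0-\epsilon_1$ to the real part of the numerator of (\ref{eqRatio}), where
\begin{equation}
\epsilon_1=\frac{d\,\gamma_{13}}{\pi B}\left(e^{s^2/2}+1\right)
+\frac{2B^2}{\Omega^2}+\frac{\pi\gamma_s}{\Omega}.
\end{equation}

Outside the hole we start from the optical depth of the full line, $d\,W_{13}(W_{13}+\gamma_{13})/[\omega^2+(W_{13}+\gamma_{13})^2]$, and subtract the wings of the removed ions. This gives
\begin{align}
1-\frac Dd\le{}&\frac{\gamma_{13}}{\pi B}(\cosh v-1)+\frac{\gamma_{13}}{W_{13}}\nonumber\\
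&+\frac{B^2}{W_{13}^2}+\frac{\omega^2-B^2}{\omega^2+W_{13}^2}.
\end{align}
For the last term we use $|w|\le2BK/[s\sqrt{2\pi}(\omega^2-B^2)]$. Then $\int_{\rm out}(1-D/d)|w|\dd\omega\le K\epsilon_2$, with
\begin{equation}
\epsilon_2=\frac{\gamma_{13}}{\pi B}\left(e^{s^2/2}-1\right)+\frac{\gamma_{13}}{W_{13}}
+\frac{B^2}{W_{13}^2}+\frac{\sqrt{2\pi}B}{sW_{13}} .
\end{equation}
We also define $\epsilon_3=K^{-1}\int_{\rm out}|u-u_0||w|\dd\omega$. This never exceeds 2, and by (\ref{eqAbsU}) it tends to zero with $B/\Omega$ and $\gamma_s/\Omega$.

By convexity, $e^{-D}-\mu^2$ and $e^{-D/2}-\mu$ both lie between $0$ and $1-D/d$. Using (\ref{eqIntegrals}), the outer part of the numerator of (\ref{eqRatio}) differs from $-\mu^2u_0$ by at most $K(\epsilon_2+\mu^2\epsilon_3)$, and the denominator is at most $1+K(\mu+\epsilon_2)$. We arrive at
\begin{equation}
\sqrt\eta\ge
\frac{e^{-\gamma_sT_h}(1-\mu^2)-\epsilon_1-K(\epsilon_2+\mu^2\epsilon_3)}
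{1+K(\mu+\epsilon_2)} .
\label{eqFinite}
\end{equation}

Apart from spin dephasing during the hold, the ideal result is therefore recovered when
\begin{equation}
d\,e^{s^2/2}\gamma_{13}\ll B\ll\min(\Omega,W_{13}),\qquad
\Omega\gg\gamma_s .
\label{eqConditions}
\end{equation}
The product $W_{12}W_{13}$ in (\ref{eqJM}) does not appear. At fixed $d$, a wider optical line only improves the bound (\ref{eqFinite}).

\subsection{Adiabatic storage of arbitrary pulses}

The input has so far been chosen to suit the medium. We now show that the limit can also be approached with prescribed modes $f$ and $h$, provided that $\gamma_{13}=\gamma_s=0$ and $W_{13}$ is sufficiently large at fixed $d$. We use the known fact that an off-resonant control rescales time \cite{G2,Nunn}.

Fix $d_1<d$ and prepare a rectangular line, with $\alpha=d_1$ for $|\Delta|<B$ and $\alpha=0$ elsewhere. For any $B$ this satisfies (\ref{eqConstraint}) once $W_{13}$ is large enough, and it makes $\mathsf A$ a bounded operator. Using $\zeta=\ln[(\omega-B)/(\omega+B)]$ in (\ref{eqW}) interchanges the inside and the outside in (\ref{eqIntegrals}). The calculation of Sec.~\ref{secIdeal} with $u=1$ then gives a pulse $f_B(\tau)=\sqrt Bf_1(B\tau)$ for which
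\begin{equation}
\int_0^\infty f_B(-\tau)E_0(\tau)\,\dd\tau=\frac{1-e^{-d_1}}{1+Ke^{-d_1/2}} .
\label{eqLine}
\end{equation}
In particular, with ideal $\pi$ pulses the smallest error for a square line decreases exponentially with its depth, faster than the power law anticipated in Ref.~\cite{G3}.

At an arbitrarily small cost in $\Amp$, we replace $f$, $h$ and $f_1$ by normalized functions, each smooth and nonzero on a compact interval and zero elsewhere. The interval for $f_1$ is taken to end at $0$. Define a clock $\tau(t)$ and a function $r(t)$ by $\dot\tau=|r|^2$ and
\begin{equation}
r=\begin{cases}
f(t)/f_B(\tau)&\text{during the input,}\\
h(t)/f_B^*(-\tau)&\text{during the output,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
with $\tau=0$ between the pulses. Since all the modes are normalized, $\tau$ sweeps exactly through the support of $f_B$ and then through its mirror image. Moreover $|r|^2=O(1/B)$, so we can choose $B$ such that $\max|r|<1$.

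Consider the reduced equations
\begin{equation}
\dot X_0=|r|^2\mathsf AX_0+ir^*f,\qquad
E_{\rm out}=f+r\,\mathsf CX_0 .
\label{eqReduced}
\end{equation}
In the variable $\tau$ they describe the medium without control, driven by $f_B$. Thus $E_{\rm out}=rE_0(\tau)$, and $\int h^*E_{\rm out}\dd t$ equals the left side of (\ref{eqLine}). The coefficients are bounded, so we may smooth the jumps of $r$ with an arbitrarily small change in this overlap.

To realize (\ref{eqReduced}), detune the signal from the line by adding $-i\Delta_cP$ and $-i\delta_cS$ to the two equations (\ref{eqOperator}). With $\rho=(1-|r|^2)^{1/2}$, choose
\begin{equation}
\Omega=\frac{\Delta_cr}{\rho},\qquad
\delta_c=\frac{\Delta_c|r|^2-\mathrm{Im}(r^*\dot r)}{\rho^2}.
\end{equation}
The two-photon detuning $\delta_c$ is equivalent to a chirp of the control. In terms of $X=r^*P+\rho S$ and $Y=\rho P-rS$, the exact equations are
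\begin{align}
\dot X&=|r|^2\mathsf AX+ir^*f+L_1Y,\\
\dot Y&=-i\Delta_c\rho^{-2}Y+L_2Y+L_3X+i\rho f,
\end{align}
where the operators $L_j(t)$ are bounded, smooth and independent of $\Delta_c$.

The pair formed by $X_0$ and $Y_0=-i\rho^2(L_3X_0+i\rho f)/\Delta_c$ solves these equations up to a residual of order $1/\Delta_c$, with jumps of the same order at the two ends of $f$. Since the evolution is a contraction, $X-X_0$ and $Y$ are $O(1/\Delta_c)$ throughout the finite duration of the process. Equation (\ref{eqReduced}) thus becomes exact as $\Delta_c\to\infty$. Taking $s$ large and $d_1$ close to $d$, we conclude that any input mode can be retrieved in any output mode with an efficiency arbitrarily close to (\ref{eqMain}). This scheme needs much more control power than that of the previous subsection.

\section{Practical considerations and examples}

The frequency comb provides a convenient comparison, because its optimum under the constraint $\alpha\le d$ is known \cite{Bonarota,Zang}. For square teeth of finesse $\mathcal F$, the forward efficiency is $(d/\mathcal F)^2e^{-d/\mathcal F}\mathrm{sinc}^2(\pi/\mathcal F)$ and the backward efficiency is $(1-e^{-d/\mathcal F})^2\mathrm{sinc}^2(\pi/\mathcal F)$ \cite{AFC,Bonarota}. Table~\ref{tab} lists their maxima over $\mathcal F$. An efficiency of 99\% requires $d\approx140$ with a backward comb, whereas (\ref{eqMain}) reaches it at $d\approx10.6$.

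\begin{table}[ht]
\caption{Efficiencies in the absence of decoherence.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$d$&2&5&10&20\\ \hline
Square comb, forward&0.16&0.37&0.48&0.52\\
Square comb, backward&0.17&0.45&0.68&0.85\\
Eq.~(\ref{eqMain})&0.40&0.84&0.987&0.9999
\end{tabular}
\end{ruledtabular}
\end{table}

Much of the gain survives at finite parameters. As an illustration take $d=10$, $\gamma_{13}/2\pi=100$~Hz, $\gamma_s/2\pi\approx W_{12}/2\pi=1$~kHz and $W_{13}/2\pi=10$~GHz. Choose $\Omega/2\pi=3$~MHz, $B/2\pi=200$~kHz and $s=2$. Then $K<3.434$, $\epsilon_1<0.0233$ and $\epsilon_2<0.00105$. With $\epsilon_3\le2$, Eq.~(\ref{eqFinite}) gives
\begin{equation}
\sqrt\eta\ge0.973\,e^{-\gamma_sT_h}-0.027 .
\end{equation}
For short holds the efficiency exceeds 89\%, compared with 68\% for a perfect backward comb. The peak Rabi frequency is also below the minimum of 5.5~MHz set by (\ref{eqJM}). This example assumes an empty hole with sharp edges and a uniform control beam. An additional flat background absorption $d_0$ would multiply the efficiency by $e^{-d_0}$.

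The limit also fixes the smallest optical depth at which a crystal can carry quantum information without heralding. A pure-loss channel has positive quantum capacity exactly when its transmission exceeds $1/2$ \cite{Wolf}, and $\eta_{\max}=1/2$ at
\begin{equation}
d_c=2\ln(2+\sqrt2)\approx2.46 .
\end{equation}
For $d\le d_c$ the bound (\ref{eqBound}), which holds for every input mode, makes each memory in our class equivalent to a balanced beam splitter followed by a passive channel. Its quantum capacity is then zero. For $d>d_c$ a rectangular hole in a sufficiently coherent crystal has positive capacity.

The assumptions behind (\ref{eqBound}) indicate how it can be exceeded. Reversing an applied Stark broadening does not do so, since this is included in $M$; the relevant $d$ is then the depth before the broadening is applied. Rephasing pulses that invert the optical transition fall outside the model, and ideal backward schemes of this kind reach $(1-e^{-d})^2$ \cite{McAuslan}. Relative to those schemes, avoiding inversion costs exactly a factor of two in optical depth. Multiple passes \cite{Schraft} and cavities \cite{Sun} are also outside the model, as are parametric gain and natural correlations between the optical and spin shifts.

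Finally, (\ref{eqMain}) is a supremum, and the pulses that approach it become long. For the ideal hole their mean group delay is $(d/2\pi B)(1+e^{s^2/2})$, and storing several modes lengthens it further. Combs may therefore remain preferable when many modes must fit within the optical coherence time. At given nonzero $\gamma_{13}$ and limited control power we have bounded the optimum between (\ref{eqFinite}) and (\ref{eqBound}), but have not determined it exactly.

\end{document}
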